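\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Ein}{Ein}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cR{{\mathcal R}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmpl}[lem]{Example}

\begin{document}

\title{Sharp estimates for the height of the mixed sparse resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the height of a mixed sparse resultant of degree $D$ in dimension $n$ is one half of an explicit mixed integral, up to an error $O(D\log(n+1))$ whose order is optimal. In particular, the main term of Sombra's upper bound can be divided by $2$, and by no larger constant. We also estimate the Mahler measure and the number of monomials, and we extend Hadamard's inequality to unmixed multihomogeneous resultants.
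\end{abstract}

\maketitle
\setcounter{section}{1}

Fix $n\ge1$ and a family $\cA=(\cA_0,\dots,\cA_n)$ of finite subsets of $\Z^n$, with cardinalities $m_i:=\#\cA_i$ and convex hulls $Q_i:=\Conv(\cA_i)$. Its mixed sparse resultant $\Res_\cA$ is an irreducible integer polynomial in the coefficients $U_i=\{U_{ia}\,;\,a\in\cA_i\}$ of $n+1$ Laurent polynomials with these supports, see \cite{Stu94}.

As usual, we take $\cA$ to be essential: the polytope $Q_I:=\sum_{i\in I}Q_i$ has dimension at least $\#I$ for every proper subset $I\subset\{0,\dots,n\}$. Let $L_\cA$ be the lattice generated by the differences of points of a same support. The degree of $\Res_\cA$ in the group $U_i$ and its total degree are
$$
D_i:=\frac{\MV(Q_0,\dots,Q_{i-1},Q_{i+1},\dots,Q_n)}{[\Z^n:L_\cA]}>0,
\qquad D:=\sum_{i=0}^nD_i ,
$$
where the mixed volume satisfies $\MV(P,\dots,P)=n!\operatorname{vol}(P)$.

The {\em height} $h(g)$ of a polynomial $g$ is the logarithm of the largest modulus of its coefficients. Sombra \cite[Thm.~1.1]{Som04} proved that
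\begin{equation}\label{old}
h(\Res_\cA)\le\sum_{i=0}^nD_i\log m_i ,
\end{equation}
and asked, following a remark of Sturmfels, for an exact expression or at least a lower bound. His estimate was extended to arbitrary families in \cite{DS15}, and related inequalities appear in \cite{DGS14,MS19}. As far as we know, its constant has been improved only in special cases. For $n=1$, Hadamard's inequality for the Sylvester matrix saves a factor of $2$, and D'Andrea and Hare \cite{DH04} found the asymptotics when one polynomial is quadratic or cubic.

\smallskip

The size of the resultant turns out to be governed by the following quantity. For $y\in Q_i$ set
$$
\vartheta_i(y):=\max\Big\{\sum_{a\in\cA_i}p_a\log\frac1{p_a}\ ;\ p_a\ge0,\ \sum_ap_a=1,\ \sum_ap_a\,a=y\Big\},
$$
and for $y\in Q_I$ set $\vartheta_I(y):=\max\{\sum_{i\in I}\vartheta_i(y_i)\,;\,\sum_{i\in I}y_i=y\}$. The {\em mixed integral} \cite{PS08} of these entropy functions is
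$$
\MI(\cA):=\frac1{[\Z^n:L_\cA]}\sum_{\emptyset\ne I\subset\{0,\dots,n\}}(-1)^{n+1-\#I}\int_{Q_I}\vartheta_I(y)\,dy .
$$
Mart\'{\i}nez and Sombra \cite{MS19} used such integrals to bound the height of the zeros of a sparse system. We will see in (\ref{MI}) that $0\le\MI(\cA)\le\sum_iD_i\log m_i$.

Our main result is a two-sided estimate.

\begin{thm}\label{h}
$$
-D\log\big(5(n+1)\big)\ \le\ h(\Res_\cA)-\frac12\MI(\cA)\ \le\ \frac12\sum_{i=0}^nD_i\log\min\Big\{m_i,\frac D{D_i}\Big\}.
$$
\end{thm}

The resulting upper bound never exceeds (\ref{old}). Since $\sum_iD_i\log(D/D_i)\le D\log(n+1)$, it gives
\begin{equation}\label{half}
h(\Res_\cA)\le\frac12\sum_{i=0}^nD_i\log m_i+\frac12\,D\log(n+1).
\end{equation}
The constant $\frac12$ in the main term is optimal for every $n$ (Example~\ref{cubes}). The theorem also gives
$$
h(\Res_\cA)=\frac12\MI(\cA)+O\big(D\log(n+1)\big)
$$
with an absolute constant, and errors of this order occur with both signs (Examples~\ref{det} and~\ref{tree}).

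\smallskip

The lower bound goes through the {\em Mahler measure} $m(g)$, the mean of $\log|g|$ when the variables are independent and uniform on the unit circle $S_1$. For it, the error does not involve $n$.

\begin{thm}\label{m}
$$
\frac12\MI(\cA)-\frac12\,D\log2\ \le\ m(\Res_\cA)\ \le\ \frac12\MI(\cA)\ \le\ \frac12\sum_{i=0}^nD_i\log m_i .
$$
\end{thm}

This halves the bound in \cite[Thm.~1.2]{Som04}. Exact values in some small cases were computed in \cite{DL07}.

\smallskip

The second term of (\ref{half}) shrinks when polytopes repeat. We denote by $\gamma$ Euler's constant and by $\|f\|_2$ the Euclidean norm of the coefficients of $f$.

\begin{thm}\label{had}
Let $s$ be the number of distinct polytopes among $Q_0,\dots,Q_n$. Then for all $f_i\in\C^{\cA_i}$,
$$
|\Res_\cA(f_0,\dots,f_n)|\le\big(e^{1-\gamma}s\big)^{D/2}\prod_{i=0}^n\|f_i\|_2^{D_i},
$$
and so $h(\Res_\cA)\le\frac12\sum_iD_i\log(1.53\,s\,m_i)$. If $s=1$ and the common polytope is affinely isomorphic to a product of simplices, then
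\begin{equation}\label{hadamard}
|\Res_\cA(f_0,\dots,f_n)|\le\prod_{i=0}^n\|f_i\|_2^{D_i}
\quad\text{and}\quad
h(\Res_\cA)\le\frac12\sum_{i=0}^nD_i\log m_i .
\end{equation}
\end{thm}

For instance, the classical resultant of $n+1$ forms of degree $d$ is bounded by $\prod_i\|f_i\|_2^{d^n}$, with equality for $f_i=x_i^d$. The case $d=1$ is Hadamard's inequality.

\medskip

The three theorems come from comparing a given system with a Gaussian one. We first fix the normalization. Translating each support by its lexicographically least point and identifying $L_\cA$ with $\Z^n$, we reduce the theorems to the case $L_\cA=\Z^n$. Then $\Res_\cA$ coincides with the resultant of D'Andrea and Sombra \cite{DS15}, which is defined for all families of supports and whose partial degrees are the mixed volumes. From now on $\Res$ denotes this resultant, and for the auxiliary families appearing below we do not divide $D_i$ and $\MI$ by the index.

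Choose weights $w_{ia}>0$. Write the points of $(\C^*)^n$ as $x=e^{u/2}\theta$ with $u\in\R^n$ and $\theta\in S_1^n$, and set
$$
K_i(x):=\sum_{a\in\cA_i}w_{ia}|x^a|^2,\qquad
\psi_i(u):=\log K_i(x),
$$
$$
\eta_i(u):=\psi_i(u)-\langle u,\nabla\psi_i(u)\rangle,\qquad
d\mu_i:=\cD\big(\nabla^2\psi_j(u)\,;\,j\ne i\big)\,du\,d\theta .
$$
Here $d\theta$ is the Haar probability measure, and the mixed discriminant $\cD(A_1,\dots,A_n)$ is the coefficient of $\lambda_1\cdots\lambda_n$ in $\det\sum_j\lambda_jA_j$. We check below that $\mu_i$ is a positive measure of mass $D_i$.

Define $\MI(w)$ like $\MI(\cA)$, with $\log(w_{ia}/p_a)$ in place of $\log(1/p_a)$ in $\vartheta_i$. Let $G_i:=\sum_a\sqrt{w_{ia}}\,Z_{ia}\,x^a$, where the $Z_{ia}$ are independent standard complex Gaussian variables, so that $\E|Z_{ia}|^2=1$.

\begin{lem}\label{mean}
For every essential family,
$$
\E\log|\Res(G_0,\dots,G_n)|^2=\MI(w)-\gamma D .
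$$
\end{lem}

This is essentially known. The left-hand side is, up to normalization, a Fubini--Study height of a toric variety \cite{Rem01}, and such heights are mixed integrals \cite[Thm.~5.2.5]{BPS14}. We include a direct proof. The key point of the paper is that an arbitrary value of the resultant is controlled by this average.

\begin{lem}\label{key}
Let $f_i\in\C^{\cA_i}$ and set $v_i:=|f_i|^2/K_i$, a bounded function on $(\C^*)^n$. For every $I\subset\{0,\dots,n\}$,
$$
\log|\Res(f_0,\dots,f_n)|^2\le\MI(w)+\sum_{i\in I}\int\log\Big(\sum_{j\in I}v_j\Big)\,d\mu_i+\sum_{i\notin I}D_i\log\sup v_i .
$$
\end{lem}

We use the following properties of the resultant, see \cite[Thm.~1.1 and \S\S3--4]{DS15} and \cite[\S3]{DJS23}. Identities hold up to sign.
\begin{itemize}
\item[(a)] Enlarging the supports without changing their convex hulls does not change the value of $\Res$ at a given system.
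\item[(b)] (Poisson formula) A generic system $(f_j)_{j\ne i}$ has $D_i$ zeros $\xi\in(\C^*)^n$, all simple, and $\Res(f_0,\dots,f_n)=c\prod_\xi f_i(\xi)$ with $c\ne0$ independent of $f_i$.
\item[(c)] $\Res$ is multiplicative in each entry, the supports being added.
\item[(d)] $\Res(f_0(x^q),\dots,f_n(x^q))=\Res(f_0,\dots,f_n)^{q^n}$ for $q\ge1$.
\item[(e)] $\Res$ is homogeneous for the $\Z^n$-grading $\deg U_{ia}=a$.
\end{itemize}

Suppose that two random systems $F,F'$ with independent entries differ only in the $i$-th entry, and that the other entries are almost surely generic. Let $\nu$ be the expected counting measure of the zeros of these other entries, which has mass $D_i$. Conditioning on them, we get from (b)
\begin{equation}\label{swap}
\E\log|\Res(F')|^2-\E\log|\Res(F)|^2=\int\Big(\E\log|F'_i(x)|^2-\E\log|F_i(x)|^2\Big)\,d\nu(x).
\end{equation}
Whenever we use this, the integrand is bounded and both resultants are nonzero polynomials in independent Gaussian or uniform variables, so all terms are finite. For a standard complex Gaussian $Z$, Jensen's formula gives
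\begin{equation}\label{ein}
\E\log|Z+c|^2=\E\log\max\{|Z|^2,|c|^2\}=\Ein(|c|^2)-\gamma,
\end{equation}
where $\Ein(y):=\int_0^y(1-e^{-t})\,dt/t$. In particular $\E\log|G_i(x)|^2=\log K_i(x)-\gamma$.

\begin{proof}[Proof of Theorems \ref{h} and \ref{m}]
Take all weights equal to $1$. If the $S_a$ are independent and uniform on $S_1$ and $0<p<1$, then K\"onig \cite{Kon14} proved that
$$
\Big(\E\Big|\sum_az_aS_a\Big|^p\Big)^{1/p}\ge\min\bigg\{\Gamma\big(1+\tfrac p2\big)^{1/p},\ \sqrt2\,\Big(\frac{\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(1+\frac p2)}\Big)^{1/p}\bigg\}\,\|z\|_2 .
$$
The constant tends to $1/\sqrt2$ as $p\to0$. Together with the concavity of the logarithm, this yields
$$
\log K_i(x)-\log2\le\E\log\Big|\sum_{a\in\cA_i}S_a\,x^a\Big|^2\le\log K_i(x).
$$
Replace the $G_i$, one at a time, by polynomials with independent coefficients uniform on $S_1$. Then (\ref{swap}) and Lemma~\ref{mean} give Theorem~\ref{m}.

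In the appendix we show that $\Res_\cA$ has at most $(3(n+1))^{2D}$ monomials. Hence
$$
m(\Res_\cA)\le\log\|\Res_\cA\|_2\le h(\Res_\cA)+D\log(3(n+1)),
$$
and the lower bound in Theorem~\ref{h} follows because $3\sqrt2<5$.

By Cauchy's formula, $h(\Res_\cA)$ is at most the maximum of $\log|\Res(f)|$ over the systems whose coefficients all have modulus $1$. For such a system $v_i\le m_i$ by Cauchy--Schwarz, and $\int v_i\,d\theta=1$ for each $u$ by Parseval. Let $I:=\{i\,;\,D/D_i\le m_i\}$, and apply Lemma~\ref{key} after multiplying $f_i$ by $(D_i/D)^{1/2}$ for $i\in I$. Since
$$
\int\log\Big(\sum_{j\in I}\frac{D_j}D\,v_j\Big)\,d\theta\le\log\sum_{j\in I}\frac{D_j}D\le0,
$$
we obtain
$$
\log|\Res(f)|^2\le\MI(\cA)+\sum_{i\in I}D_i\log\frac D{D_i}+\sum_{i\notin I}D_i\log m_i ,
$$
which is the upper bound.
\end{proof}

The proofs of the lemmas require the distribution of the zeros of a Gaussian system, computed as in \cite{EK95}. For fixed $g_j\in\C^{\cA_j}$, let $\nu_i$ be the expected counting measure of the zeros of $(G_j+g_j)_{j\ne i}$. We claim that
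\begin{equation}\label{rice}
\nu_i\ge\exp\Big(-\sum_{j\ne i}\frac{|g_j|^2}{K_j}\Big)\,\mu_i ,\qquad\text{with equality if all }g_j=0 .
\end{equation}
In particular, $\mu_i$ is positive and has mass $D_i$.

To see this, use the coordinates $\log x$, in which Lebesgue measure is $\pi^n\,du\,d\theta$. The gradient of $G_j$ at $x$ is $G_j(x)\nabla\psi_j(u)+\sqrt{K_j(x)}\,W_j$, where $W_j$ is a centered complex Gaussian vector with covariance $\nabla^2\psi_j(u)$, independent of $G_j(x)$. So, given that $G_j+g_j$ vanishes at $x$, its gradient there is $\sqrt{K_j}\,(W_j+c_j)$ for a deterministic vector $c_j$, which is zero if $g_j=0$.

By the Kac--Rice formula \cite[Thm.~6.2]{AW09}, the density of $\nu_i$ is the density at $0$ of the values of the system, namely $\prod_{j\ne i}(\pi K_j)^{-1}e^{-|g_j|^2/K_j}$, times the conditional mean of the real Jacobian. Thus
$$
d\nu_i=\exp\Big(-\sum_{j\ne i}\frac{|g_j|^2}{K_j}\Big)\ \E\big|\det(W_j+c_j)_{j\ne i}\big|^2\,du\,d\theta .
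$$
The homogeneous components in $W$ of this determinant are orthogonal. Hence the mean is at least $\E|\det(W_j)_{j\ne i}|^2=\cD(\nabla^2\psi_j\,;\,j\ne i)$, which proves (\ref{rice}).

\begin{proof}[Proof of Lemma \ref{mean}]
By the Gibbs variational principle,
\begin{equation}\label{gibbs}
\vartheta_i(y)=\inf_u\big(\psi_i(u)-\langle u,y\rangle\big).
\end{equation}
Hence $\eta_i=\vartheta_i\circ\nabla\psi_i$ is bounded and is at most $\psi_i(0)$. Likewise $\vartheta_I\circ\nabla\psi_I=\sum_{i\in I}\eta_i$ for $\psi_I:=\sum_{i\in I}\psi_i$. If $\dim Q_I=n$, then $\nabla\psi_I$ is a diffeomorphism onto the interior of $Q_I$, so
$$
\int_{Q_I}\vartheta_I\,dy=\int_{\R^n}\Big(\sum_{i\in I}\eta_i\Big)\det\Big(\sum_{i\in I}\nabla^2\psi_i\Big)\,du .
$$
If $\dim Q_I<n$, both sides vanish. The alternating sum over $I$ extracts the multilinear part, and so
\begin{equation}\label{MI}
\MI(w)=\sum_{i=0}^n\int\eta_i\,d\mu_i\ \le\ \sum_{i=0}^nD_i\log\sum_{a\in\cA_i}w_{ia}.
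\end{equation}

We now vary the device of taking powers used in \cite{Som04}. Let $q\ge1$, $p:=q+1$ and $\rho:=p/q$. For $0\le i\le n+1$, let $F^{(i)}$ be the system with entries $G_j(x^q)^p$ for $j<i$ and $G_j(x^p)^q$ for $j\ge i$. All these systems have Newton polytopes $pq\,Q_j$. Setting $J_0:=\E\log|\Res(G)|^2$, we get from (c) and (d)
$$
\E\log|\Res(F^{(n+1)})|^2-\E\log|\Res(F^{(0)})|^2=(p^{n+1}q^n-q^{n+1}p^n)\,J_0=(pq)^nJ_0 .
$$
To compare $F^{(i+1)}$ with $F^{(i)}$, remove the outer exponents of the entries $j\ne i$ by (c). Then apply (\ref{swap}) and the equality in (\ref{rice}) to the dilated supports. The difference of the two means is
$$
p^iq^{n-i}\int\big(p\,\psi_i(qu)-q\,\psi_i(pu)-\gamma\big)\,
\cD\big((q^2\nabla^2\psi_j(qu))_{j<i},(p^2\nabla^2\psi_j(pu))_{j>i}\big)\,du .
$$
Substituting $u/q$ for $u$ and summing over $i$, we find
$$
J_0=\sum_{i=0}^n\int\big(p\,\psi_i(u)-q\,\psi_i(\rho u)-\gamma\big)\,
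\cD\big((\nabla^2\psi_j(u))_{j<i},(\rho\,\nabla^2\psi_j(\rho u))_{j>i}\big)\,du .
$$
The $i$-th mixed discriminant here is nonnegative and has integral $D_i$, because the dilated system has $q^ip^{n-i}D_i$ zeros. As $q\to\infty$ it converges pointwise to the density of $\mu_i$, hence in $L^1$ by Scheff\'e's lemma. Moreover
$$
p\,\psi_i(u)-q\,\psi_i(\rho u)=p\int_1^\rho\eta_i(\sigma u)\,\frac{d\sigma}{\sigma^2}
\qquad\text{and}\qquad p\int_1^\rho\frac{d\sigma}{\sigma^2}=1 ,
$$
so this function is uniformly bounded and tends to $\eta_i(u)$. In the limit we get $J_0=\sum_i\int(\eta_i-\gamma)\,d\mu_i$, and we conclude by (\ref{MI}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We may suppose that $\Res(f)\ne0$. For $t\in[0,\infty)^{n+1}$ set
$$
J(t):=\E\log\big|\Res(G_0+\sqrt{t_0}\,f_0,\dots,G_n+\sqrt{t_n}\,f_n)\big|^2 ,
$$
and let $\nu_i^t$ be the expected counting measure of the zeros of the entries $j\ne i$. This measure does not depend on $t_i$. It varies continuously with $t$ in total variation, since the law of these entries does and they have $D_i$ zeros. By (\ref{swap}) and (\ref{ein}),
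\begin{equation}\label{step}
J(t)-J(t|_{t_i=0})=\int\Ein(t_iv_i)\,d\nu_i^t .
\end{equation}
Therefore $J$ has continuous partial derivatives, and $t_i\,\partial J/\partial t_i=D_i-\int e^{-t_iv_i}\,d\nu_i^t$.

Let $V:=\sum_{j\in I}v_j$ and let $1_I$ be the indicator vector of $I$. At $t=\tau1_I$ and for $i\in I$, (\ref{rice}) gives $e^{-\tau v_i}\nu_i^t\ge e^{-\tau V}\mu_i$. Hence
$$
\tau\,\frac d{d\tau}J(\tau1_I)\le\sum_{i\in I}\int\big(1-e^{-\tau V}\big)\,d\mu_i .
$$
Integrate this inequality, and then raise the remaining $t_i$ from $0$ to $\tau$, one at a time, using (\ref{step}). The result is
$$
J(\tau,\dots,\tau)\le J(0)+\sum_{i\in I}\int\Ein(\tau V)\,d\mu_i+\sum_{i\notin I}D_i\,\Ein(\tau\sup v_i).
$$
On the other hand, $z\mapsto\log|\Res(zG+\sqrt\tau f)|^2$ is subharmonic, and $zG$ has the law of $G$ when $|z|=1$. So
$$
J(\tau,\dots,\tau)\ge D\log\tau+\log|\Res(f)|^2 .
$$
By (\ref{ein}), $\Ein(\tau y)-\log\tau$ decreases to $\gamma+\log y$ as $\tau\to\infty$. The statement follows by monotone convergence, since $J(0)+\gamma D=\MI(w)$ by Lemma~\ref{mean}.
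\end{proof}

\begin{proof}[Proof of Theorem \ref{had}]
By Cauchy's formula, it is enough to bound $|\Res(f)|$. By (a), continuity and homogeneity, we may assume that $\cA_i=Q_i\cap\Z^n$, that $\Res(f)$ and all coefficients $f_{ia}$ are nonzero, and that $\|f_i\|_2=1$.

Set $\kappa(b):=\log b-(\frac12+\dots+\frac1b)$. Then $\kappa(1)=0$, the increments of $\kappa$ are positive and decreasing, and $\kappa(b)\to1-\gamma$.

Split the indices into $s$ blocks according to their polytopes. For $i$ in a block $B$ of size $b$, take $w_{ia}:=\frac1b\sum_{j\in B}|f_{ja}|^2$ and $v_B:=\frac1b\sum_{j\in B}|f_j|^2/K_i$. Then $\sum_aw_{ia}=1$ and $\int v_B\,d\theta=1$.

Let $M=(M_B)_B$ be a random block diagonal matrix with independent centered complex Gaussian entries, of variance $1/b$ in the block $B$. By Gram--Schmidt, $b^b|\det M_B|^2$ is a product of Gamma variables of shapes $1,\dots,b$, so $\E\log|\det M_B|^2=-b\,(\kappa(b)+\gamma)$.

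By (b), adding to an entry a multiple of another entry of its block does not change the resultant. Together with homogeneity, this shows that $M_B$ multiplies the resultant by $(\det M_B)^{D_i}$, where $i\in B$. Writing $b_i$ for the size of the block of $i$, we get
$$
A:=\E\log|\Res(Mf)|^2=\log|\Res(f)|^2-\sum_{i=0}^nD_i\,\kappa(b_i)-\gamma D .
$$

Take independent copies $M^{(1)},\dots,M^{(k)}$ of $M$ and set $F_i:=\prod_{l}(M^{(l)}f)_i$. All rows of these matrices are independent, so $\E\log|\Res(F)|^2=k^{n+1}A$ by (c). Apply Lemma~\ref{key} to $F$, with $I=\{0,\dots,n\}$ and the weights given by $K_i^k$. This multiplies $\psi_i$ by $k$, hence $\mu_i$ by $k^n$ and $\MI(w)$ by $k^{n+1}$. Thus
$$
A\le\MI(w)+\sum_{i=0}^n\int\frac1k\,\E\log\Big(\sum_{j=0}^n\frac{|F_j|^2}{K_j^k}\Big)\,d\mu_i .
$$
For almost every $x$ and for $j\in B$, we have $\frac1k\log(|F_j|^2/K_j^k)=\log v_B+Y_j$, where $Y_j$ is an average of $k$ independent copies of $\log|Z|^2$. So the integrand is at most
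$$
\log\sum_Bv_B+\E\max_jY_j+\frac{\log(n+1)}k=\log\sum_Bv_B-\gamma+o(1)
$$
as $k\to\infty$, uniformly in $x$. Since $\int\log(\sum_Bv_B)\,d\theta\le\log s$, we obtain
\begin{equation}\label{blocks}
\log|\Res(f)|^2\le\MI(w)+D\log s+\sum_{i=0}^nD_i\,\kappa(b_i).
\end{equation}
As $\MI(w)\le0$ by (\ref{MI}) and $\kappa<1-\gamma$, the first statement follows.

Suppose now that $s=1$ and that the common polytope $P$ is a product of simplices with $N_1,\dots,N_r$ vertices, so that $\sum_l(N_l-1)=n$. We drop the index $i$. Then $\MI(w)=(n+1)!\int_P\vartheta$ is $D$ times the mean of $\vartheta$ on $P$.

Let $\lambda_{lj}$ be the barycentric coordinates of the $l$-th factor. For $y$ interior to $P$, consider the affine function $\varphi_y(a):=\sum_{l,j}\lambda_{lj}(a)\log(N_l\lambda_{lj}(y))$. By (\ref{gibbs}) and the inequality of arithmetic and geometric means,
$$
\vartheta(y)+\varphi_y(y)\le\log\sum_aw_a\,e^{\varphi_y(a)}\le\log\sum_aw_a\prod_l\sum_j\lambda_{lj}(a)\,N_l\,\lambda_{lj}(y).
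$$
For $y$ uniform in $P$, the argument of the last logarithm has mean $1$. Each $\lambda_{lj}(y)$ has density $(N_l-1)(1-t)^{N_l-2}$ on $[0,1]$, so $\varphi_y(y)$ has mean $\sum_l\kappa(N_l)$. Hence
$$
\MI(w)\le-D\sum_l\kappa(N_l)\le-D\,\kappa(n+1),
$$
the last step because the increments of $\kappa$ decrease. Now (\ref{blocks}) gives $|\Res(f)|\le1$.
\end{proof}

The next examples show that Theorem~\ref{h} is sharp. As in \cite{Som04}, we write $q(\cA)$ for the right-hand side of (\ref{old}) divided by $h(\Res_\cA)$.

\begin{exmpl}\label{cubes}
{\it Cubes.} Let $\cA_i:=\{0,\dots,d\}^n$ for all $i$. The uniform distribution on $\{0,\dots,j\}$ has mean $j/2$ and entropy $\log(j+1)$. By concavity and symmetry, $\vartheta_i(y)\ge\sum_l\log(2\min\{y_l,d-y_l\})$, and so $\MI(\cA)\ge nD\,(\log d-1)$. Theorems~\ref{h} and~\ref{had} give
$$
\frac n2\,(\log d-1)-\log(5(n+1))\le\frac{h(\Res_\cA)}D\le\frac n2\log(d+1).
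$$
Therefore $q(\cA)\to2$ as $d\to\infty$, uniformly in $n$.
\end{exmpl}

\begin{exmpl}\label{det}
{\it Determinants.} Let $\cA_i:=\{0,e_1,\dots,e_n\}$ for all $i$. Then $D=n+1$, $h(\Res_\cA)=0$ and $\MI(\cA)=D\,(\frac12+\dots+\frac1{n+1})$. Hence
$$
h(\Res_\cA)-\tfrac12\MI(\cA)\sim-\tfrac12\,D\log(n+1)\qquad(n\to\infty).
$$
\end{exmpl}

\begin{exmpl}\label{tree}
{\it Binary trees.} Let $n=2^r-1$. Index the variables by the inner nodes of the complete binary tree of depth $r$, and the supports by its leaves. Let $P_i$ be the set of the $r$ ancestors of the leaf $i$, and put $\varepsilon_{il}=\pm1$ according to the side of $l\in P_i$ on which $i$ lies. For $k\ge2$ set
$$
f_i:=\prod_{l\in P_i}(1+\varepsilon_{il}\,x_l^k),\qquad
\cB_i:=\operatorname{supp}(f_i),\qquad
\cA_i:=\cB_i\cup\{e_l\,;\,l\in P_i\}.
$$
Any $j\le n$ leaves have at least $j$ ancestors in all, so both families are essential. Also $L_\cA=\Z^n$.

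By (c), $\Res(f)$ is a product of resultants of binomials, one for each way of choosing an ancestor of every leaf, and their total degrees add up to $rD$. A choice that misses a node gives the factor $\pm1$, of degree $0$. Otherwise exactly one node is chosen twice. The two leaves choosing it lie on opposite sides, because each of its branches has only one more leaf than inner nodes. The factor is then $\pm2^{k^n}$, of degree $2k^n$. It follows that $|\Res(f)|=2^{rD/2}$. Since $\Res_\cA$ has at most $(D+1)^{\sum_im_i}$ monomials,
$$
h(\Res_\cA)\ge\tfrac12\,rD\log2-O_r(\log D).
$$

For the family $\cB$ we have $\psi_i(u)=\sum_{l\in P_i}\log(1+e^{ku_l})$. Under $\mu_i/D_i$, each $(1+e^{ku_l})^{-1}$ is therefore uniform on $[0,1]$, and $\eta_i$ is a sum of $r$ binary entropies, each of mean $\frac12$. So $\MI(\cB)=rD/2$ by (\ref{MI}). Passing from $\cB_i$ to $\cA_i$ multiplies $K_i$ by at most $r+1$. Hence $\MI(\cA)\le rD/2+D\log(r+1)$, by (\ref{swap}) and Lemma~\ref{mean}. Taking first $r$ and then $k$ large, we get
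$$
h(\Res_\cA)-\tfrac12\MI(\cA)\ge\tfrac18\,D\log(n+1).
$$
\end{exmpl}

These examples leave one question open: can the second term of (\ref{half}) always be omitted? We expect (\ref{hadamard}) to hold for every family, and the systems of Example~\ref{tree} give equality in its first part. We have not been able to prove this. In particular, when the $Q_i$ are all distinct and $m_i\le D/D_i$ for all $i$, our only gain over (\ref{old}) is half the difference between $\sum_iD_i\log m_i$ and $\MI(\cA)$.

\section*{Appendix: Counting the monomials of the resultant}

\begin{prop}
The resultant $\Res_\cA$ has at most $(3(n+1))^{2D}$ monomials.
\end{prop}

\begin{proof}
As before, we take $L_\cA=\Z^n$. Fix a generic system $g$. Let $X_i$ be the set of the $D_i$ zeros of $(g_j)_{j\ne i}$, and let $X:=\bigcup_iX_i$. Put $F_j:=\sum_aU_{ja}x^a$. For $\xi\in X$ and $\beta\in\N^n$, we assign the {\em order} $|\beta|$ to the linear form $\partial^\beta F_j(\xi)\in\C[U_j]$. Let $T_k\subset\C[U]$ be the span of the products of such forms with total order at most $k$, including the empty product.

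We first show that $\Res_\cA\in T_D$. The series $\sum_kc_kz^k$ with $c_k\in T_k$ form a $z$-adically closed subring $\cR$ of $\C[U][[z]]$. If $\xi\in X$ and $\delta\in z\cR^n$, then $F_j(\xi+\delta)\in\cR$ by Taylor's formula.

For $\xi\in X_i$, let $\xi(z)=\xi+\delta$ be the zero of $(g_j+zF_j)_{j\ne i}$ that deforms $\xi$, and let $C$ be the Jacobian matrix of $(g_j)_{j\ne i}$ at $\xi$. The series $\delta$ is the $z$-adic limit of the iteration
$$
\delta\longmapsto\delta-C^{-1}\big((g_j+zF_j)(\xi+\delta)\big)_{j\ne i}
$$
started at $0$. This iteration preserves $z\cR^n$, so $\delta\in z\cR^n$. By (b) and the chain rule,
$$
\frac d{dz}\log\Res(g+zF)=\sum_{i=0}^n\sum_{\xi\in X_i}\frac{F_i(\xi(z))}{(g_i+zF_i)(\xi(z))},
$$
which lies in $\cR$ because $g_i(\xi)\ne0$. Integrating and exponentiating, we get $\Res(g+zF)\in\cR$. The coefficient of $z^D$ is $\Res_\cA$, so $\Res_\cA\in T_D$.

Next we pass from these linear forms to the variables. Choose $\lambda\in\Z^n$ separating the points of each $\cA_j$, and give $U_{ja}$ the weight $\langle\lambda,a\rangle$. Let $E_{jk}$ be the span of the forms $\partial^\beta F_j(\xi)$ of order at most $k$. These spaces exhaust the linear forms in $U_j$.

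Let $\omega_{ja}$ be the least $k$ such that $E_{jk}$ contains a form
$$
\ell_{ja}=U_{ja}+(\text{terms of lower weight}),
$$
and fix such a form. The $\ell_{ja}$ with $\omega_{ja}\le k$ are a basis of $E_{jk}$. Therefore $\Res_\cA=\sum_\alpha c_\alpha\ell^\alpha$, where $\langle\omega,\alpha\rangle\le D$ whenever $c_\alpha\ne0$. By (e), $\Res_\cA$ equals its part of highest weight, which is a subsum of $\sum_\alpha c_\alpha U^\alpha$. So every monomial $U^\alpha$ of $\Res_\cA$ satisfies
$$
|\alpha|=D\qquad\text{and}\qquad\langle\omega,\alpha\rangle\le D .
$$

It remains to count these exponents. Set $N:=n+1$, $t:=1/N$ and $y:=1/(1+eN)$. For each $j$, at most $D\binom{n+k-1}k$ points $a$ have $\omega_{ja}=k$, so $\sum_at^{\omega_{ja}}\le D\,(1-t)^{-n}\le eD$. Since $1-yc\ge(1-y)^c$ for $0\le c\le1$, the number of exponents is at most
$$
(yt)^{-D}\prod_{j,a}\big(1-y\,t^{\omega_{ja}}\big)^{-1}\le(yt)^{-D}(1-y)^{-eND}\le\big(eN(1+eN)\big)^D .
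$$
This is at most $(9N^2)^D$ because $N\ge2$.
\end{proof}

\end{document}
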